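\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}

\def \le {\leqslant}
\def \ge {\geqslant}
\newcommand{\sect}[1]{\par\vskip+0.5cm{\bf #1}\par\nobreak\vskip+0.3cm}
\newcommand{\gap}{\par\vskip+0.3cm}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{LARGE}
\centerline{On a criterion for badly approximable vectors}
\end{LARGE}
\vskip+1cm

We give a short proof of the theorem of Akhunzhanov and Moshchevitin \cite{AM} which characterizes badly approximable vectors $\pmb{\alpha}\in\mathbb{R}^d$ by the ratios of consecutive best approximations. It uses only the triangle inequality and Minkowski's convex body theorem. As a complement, we simplify their construction of examples which show the limits of this criterion.

\sect{1. One real number.}

We write $\|x\|$ for the distance between $x\in\mathbb{R}$ and $\mathbb{Z}$. Let $\alpha=[a_0;a_1,a_2,\dots]$ be irrational, let $q_\nu$ be the denominators of its convergents, and put $\xi_\nu=\|q_\nu\alpha\|$. For $\nu\ge2$ both $q_{\nu+1}/q_\nu$ and $\xi_{\nu-1}/\xi_\nu$ lie between $a_{\nu+1}$ and $a_{\nu+1}+1$. The partial quotients are bounded exactly when $\inf_{q\ge1} q\|q\alpha\|>0$. So either of the two ratios tells us whether $\alpha$ is badly approximable.

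For several numbers there are two sequences of best approximations, and hence four ratios. We define them in Section 2. The theorems are stated in Section 3, where we also discuss the earlier proofs.

\sect{2. Best approximations for $d$ numbers and for a linear form.}

Let $\pmb{\alpha}=(\alpha_1,\dots,\alpha_d)\in\mathbb{R}^d$, where $1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\mathbb{Q}$. For a positive integer $q$ and for $\pmb{m}=(m_1,\dots,m_d)\in\mathbb{Z}^d\setminus\{\pmb{0}\}$ put
$$
\xi(q)=\max_{1\le j\le d}\|q\alpha_j\|,\qquad
L(\pmb{m})=\|m_1\alpha_1+\dots+m_d\alpha_d\|,\qquad
M(\pmb{m})=\max_{1\le j\le d}|m_j| .
$$
The functions $\xi$ and $L$ take values in $(0,1/2]$, and by the pigeonhole principle they take arbitrarily small values. One calls $\pmb{\alpha}$ {\it badly approximable} when
$$
\inf_{q\ge 1}\, q\,\xi(q)^d>0 .
$$

The {\it best simultaneous approximations} have denominators $1=q_1<q_2<\dots$, where $q_{\nu+1}$ is the least $q$ with $\xi(q)<\xi(q_\nu)$. We put $\xi_\nu=\xi(q_\nu)$.

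The {\it best approximations for the linear form} are vectors $\pmb{m}_\nu$ with norms $1=M_1<M_2<\dots$. Here $\pmb{m}_\nu$ minimizes $L(\pmb{m})$ under the condition $M(\pmb{m})=M_\nu$, the minimum is denoted by $L_\nu$, and $M_{\nu+1}$ is the least value of $M(\pmb{m})$ for which $L(\pmb{m})<L_\nu$.

By these definitions, the origin is the only integer point in each of the open parallelepipeds
$$
\Big\{|x_0|<q_{\nu+1},\ \max_{1\le j\le d}|x_0\alpha_j-x_j|<\xi_\nu\Big\},\qquad
\Big\{\Big|x_0+\sum_{j=1}^d x_j\alpha_j\Big|<L_\nu,\ \max_{1\le j\le d}|x_j|<M_{\nu+1}\Big\}.
$$
Minkowski's convex body theorem bounds their volumes by $2^{d+1}$, which gives the standard inequalities
\begin{equation}\label{mink}
q_{\nu+1}\,\xi_\nu^{\,d}\le 1,\qquad M_{\nu+1}^d\,L_\nu\le 1 .
\end{equation}

\sect{3. The results.}

The main theorem of \cite{AM} is the equivalence of the first three conditions below. We add the fourth one because it shortens the proof.

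\gap
{\bf Theorem 1.}\, {\it Let $1,\alpha_1,\dots,\alpha_d$ be linearly independent over $\mathbb{Q}$. Then each of the following conditions implies all the others:

{\rm ({\bf i})} $\pmb{\alpha}$ is badly approximable;

{\rm ({\bf ii})} $\sup_\nu q_{\nu+1}/q_\nu<\infty$;

{\rm ({\bf iii})} $\inf_\nu L_{\nu+1}/L_\nu>0$;

{\rm ({\bf iv})} $\inf_{\pmb{m}\ne\pmb{0}} M(\pmb{m})^d L(\pmb{m})>0$.}
\gap

The proof in \cite{AM} selects $d+1$ independent best approximation vectors and compares the covolumes in the corresponding chain of sublattices. For ({\bf iii}) it also needs a passage to auxiliary lattices, a separate argument for best approximations which stay in a proper subspace, and the Perron--Khintchine transference theorem ({\bf i})$\Longleftrightarrow$({\bf iv}). Marnat, Moshchevitin and Schleischitz \cite[Theorem 2.2]{MMS} gave a second proof, by parametric geometry of numbers. The implication ({\bf iii})$\Longrightarrow$({\bf iv}) is also a case of a recent theorem of Lavrov on matrices \cite[Theorem 1.2]{La}, whose proof uses successive minima and heights of rational subspaces.

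Our proof passes from each condition on ratios directly to the {\it dual} approximation problem. We follow the cycle
$$
({\bf i})\Longrightarrow({\bf ii})\Longrightarrow({\bf iv})\Longrightarrow({\bf iii})\Longrightarrow({\bf i}).
$$
The first and the third arrows are the easy ones, and we treat them as in \cite{AM}. For each of the other two a single suitably chosen best approximation is enough, so the subspaces spanned by best approximations play no role. The transference theorem is not assumed; it follows from the cycle. The proof occupies Sections 4 and 5.

The way we choose that single approximation is classical. It is the usual way to get an irrationality measure from a sequence of small linear forms. In several variables it is the first step in the proof of Nesterenko's linear independence criterion \cite{Ne}, and it underlies the short proofs of that criterion by Fischler and Zudilin \cite{FZ} and by Fischler and Rivoal \cite{FR}. See also \cite{GM} on the relation between the criterion and transference. Our contribution is the observation that this device, used once in each direction together with (\ref{mink}), gives the whole of Theorem 1.

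\gap
The second result proved in \cite{AM} says that $L_\nu$ cannot be replaced by $\xi_\nu$ in ({\bf iii}).

\gap
{\bf Theorem 2.}\, {\it For every $d\ge2$ there is a continuum of vectors $\pmb{\alpha}\in\mathbb{R}^d$ with the following properties:

$\bullet$\, the numbers $1,\alpha_1,\dots,\alpha_d$ are linearly independent over $\mathbb{Q}$;

$\bullet$\, $\xi_{\nu+1}/\xi_\nu\ge 1/(44\sqrt d\,)$ for all $\nu$;

$\bullet$\, $\inf_{q\ge1} q\,\xi(q)^d=0$.}
\gap

With an unspecified constant and uncountably many vectors, the case $d=2$ is proved in \cite[Sections 9--11]{AM}. Examples for all $d\ge2$ were found by W.\,M. Schmidt with the help of parametric geometry of numbers; see the account in \cite{MMS}. The paper \cite{MMS} shows by the variational principle that the examples form a set of full Hausdorff dimension. It also proves the analogue for $M_{\nu+1}/M_\nu$, which was only announced in \cite{AM} and is not considered here.

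In Sections 6 and 7 we give an elementary proof of Theorem 2, independent of Theorem 1. It uses the lattices $\mathbb{Z}^d+\mathbb{Z}\pmb{A}$ attached to rational points $\pmb{A}$. This tool, and the idea of controlling such lattices inductively, come from the work of Cheung \cite{Ch} and of Cheung and Chevallier \cite[Section 9]{CC}.

\sect{4. Main lemma.}

{\bf Lemma 1.}\, {\it If $qL(\pmb{m})\le 1/2$, then $qL(\pmb{m})\le d\,M(\pmb{m})\,\xi(q)$.}
\gap

Proof. The number $q(m_1\alpha_1+\dots+m_d\alpha_d)$ differs from an integer by $\pm qL(\pmb{m})$. As $qL(\pmb{m})\le1/2$, this integer is a nearest one. Hence
$$
qL(\pmb{m})=\Big\|\sum_{j=1}^d m_j\, q\alpha_j\Big\|\le\sum_{j=1}^d|m_j|\,\|q\alpha_j\|\le d\,M(\pmb{m})\,\xi(q).\quad\Box
$$

\sect{5. Proof of Theorem 1.}

({\bf i})$\Longrightarrow$({\bf ii}). If $q\,\xi(q)^d\ge\gamma>0$ for all $q$, then (\ref{mink}) gives $q_{\nu+1}\le\xi_\nu^{-d}\le q_\nu/\gamma$.

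\gap
({\bf ii})$\Longrightarrow$({\bf iv}). Let $q_{\nu+1}\le Cq_\nu$ for all $\nu$. Take any $\pmb{m}\ne\pmb{0}$ and write $L=L(\pmb{m})$, $M=M(\pmb{m})$. Since $q_1=1$ and $0<L\le 1/2$, there is $\nu$ with
$$
q_\nu\le\frac1{2L}<q_{\nu+1}.
$$
By Lemma 1 and (\ref{mink}),
$$
\frac1{2C}<\frac{q_{\nu+1}L}{C}\le q_\nu L\le dM\xi_\nu\le dMq_{\nu+1}^{-1/d}<dM(2L)^{1/d}.
$$
Thus $M^dL>\frac12(2dC)^{-d}$.

\gap
({\bf iv})$\Longrightarrow$({\bf iii}). If $M(\pmb{m})^dL(\pmb{m})\ge\gamma>0$ for all $\pmb{m}\neq\pmb{0}$, then (\ref{mink}) gives $L_{\nu+1}\ge\gamma M_{\nu+1}^{-d}\ge\gamma L_\nu$.

\gap
({\bf iii})$\Longrightarrow$({\bf i}). Let $L_\nu\le CL_{\nu+1}$ for all $\nu$. Take any integer $q>1/(2L_1)$. Since $L_\nu\to0$, there is $\nu$ with
$$
L_{\nu+1}\le\frac1{2q}<L_\nu .
$$
By Lemma 1 and (\ref{mink}),
$$
\frac1{2C}<\frac{qL_\nu}{C}\le qL_{\nu+1}\le dM_{\nu+1}\,\xi(q)\le dL_\nu^{-1/d}\,\xi(q)<d(2q)^{1/d}\,\xi(q).
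$$
Thus $q\,\xi(q)^d>\frac12(2dC)^{-d}$. For the finitely many remaining $q$ we have $\xi(q)>0$, and ({\bf i}) follows. Theorem 1 is proved. $\Box$

\sect{6. Lattices attached to rational points.}

The rest of the paper concerns Theorem 2 only. We denote the Euclidean norm and inner product in $\mathbb{R}^d$ by $|\cdot|$ and $\langle\cdot,\cdot\rangle$. The {\it denominator} of a point $\pmb{A}\in\mathbb{Q}^d$ is the least positive integer $Q$ with $Q\pmb{A}\in\mathbb{Z}^d$. To $\pmb{A}$ we attach the lattice
$$
\Lambda=\{\pmb{b}-p\pmb{A}:\ \pmb{b}\in\mathbb{Z}^d,\ p\in\mathbb{Z}\}
$$
and the length $\lambda$ of its shortest non-zero vector. The same objects for points $\pmb{A}'$ and $\pmb{A}_n$ carry a prime or an index $n$.

In both lemmas below $H$ is a proper linear subspace of $\mathbb{R}^d$, possibly $\{\pmb{0}\}$, and $\pmb{w}$ is a shortest vector of $\Lambda\setminus H$. Such a vector is primitive in $\Lambda$.

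\gap
{\bf Lemma 2.}\, {\it Every $\pmb{v}\in\Lambda\setminus\mathbb{Z}\pmb{w}$ lies at distance at least $\lambda/2$ from the line $\mathbb{R}\pmb{w}$.}
\gap

Proof. After adding an integer multiple of $\pmb{w}$ to $\pmb{v}$ we have $2|\langle\pmb{v},\pmb{w}\rangle|\le|\pmb{w}|^2$. Then also $2|\langle\pmb{v},\pmb{w}\rangle|\le|\pmb{v}|^2$. For $\pmb{v}\notin H$ this follows from $|\pmb{w}|\le|\pmb{v}|$, and for $\pmb{v}\in H$ it follows from $|\pmb{w}|\le|\pmb{w}\pm\pmb{v}|$. So $2|\langle\pmb{v},\pmb{w}\rangle|\le|\pmb{v}||\pmb{w}|$, and the distance is at least $\frac{\sqrt3}{2}|\pmb{v}|\ge\lambda/2$. $\Box$

\gap
{\bf Lemma 3.}\, {\it There is a point $\pmb{A}'\in\mathbb{Q}^d$ such that}
\begin{equation}\label{step}
\pmb{A}'=\pmb{A}+\frac{\pmb{w}}{Q'},\qquad Q'\ge10\,Q,\qquad Q'\lambda'=Q|\pmb{w}|,\qquad \frac{\lambda}{11}\le\lambda'\le\frac{\lambda}{10}.
\end{equation}

Proof. Write $\pmb{w}=\pmb{a}'-Q'\pmb{A}$ with $\pmb{a}'\in\mathbb{Z}^d$ and $Q'\in\mathbb{Z}$. In this representation $Q'$ may be shifted by any multiple of $Q$. As $|\pmb{w}|\ge\lambda$, we can arrange that
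\begin{equation}\label{range}
10\,Q|\pmb{w}|/\lambda\le Q'\le 11\,Q|\pmb{w}|/\lambda .
\end{equation}
Since $\pmb{w}$ is primitive, so is the integer vector $(Q',\pmb{a}')$. Hence the point $\pmb{A}'=\pmb{a}'/Q'=\pmb{A}+\pmb{w}/Q'$ has denominator $Q'\ge10\,Q$. Its lattice $\Lambda'$ contains the vector $\pmb{u}=Q\pmb{A}'-Q\pmb{A}=(Q/Q')\pmb{w}$, and $\lambda/11\le|\pmb{u}|\le\lambda/10$ by (\ref{range}).

It remains to check that $\lambda'=|\pmb{u}|$. Any vector of $\Lambda'$ has the form
$$
\pmb{v}'=\pmb{b}-p\pmb{A}'=\pmb{v}-\frac{p}{Q'}\,\pmb{w},\qquad\text{where}\quad \pmb{v}=\pmb{b}-p\pmb{A}\in\Lambda .
$$
If $\pmb{v}\notin\mathbb{Z}\pmb{w}$, then $|\pmb{v}'|\ge\lambda/2>|\pmb{u}|$ by Lemma 2. If $\pmb{v}=k\pmb{w}$ with $k\in\mathbb{Z}$, then $(kQ'-p)\pmb{A}=k\pmb{a}'-\pmb{b}\in\mathbb{Z}^d$. So $Q$ divides $kQ'-p$, and $\pmb{v}'=\frac{kQ'-p}{Q}\,\pmb{u}\in\mathbb{Z}\pmb{u}$. $\Box$

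\sect{7. Proof of Theorem 2.}

We start from $\pmb{A}_0=\pmb{0}$, so that $Q_0=\lambda_0=1$, and pass from $\pmb{A}_n$ to $\pmb{A}_{n+1}$ by Lemma 3, with a subspace $H_n$ and a vector $\pmb{w}_n$. A step with $H_n=\{\pmb{0}\}$ has $|\pmb{w}_n|=\lambda_n$. By (\ref{step}) it preserves $Q_n\lambda_n$, and since $d\ge 2$ it divides $Q_n\lambda_n^d$ by at least $10$.

The subspaces are chosen in stages. Fix a sequence $\pmb{k}_1,\pmb{k}_2,\dots$ of non-zero vectors of $\mathbb{Z}^d$ in which every such vector occurs infinitely often. At stage $t=1,2,\dots$ we make steps with $H_n=\{\pmb{0}\}$ until $Q_n\lambda_n^d<1/t$, and then one step with $H_n=\pmb{k}_t^{\perp}$.

By (\ref{step}), the distances $\delta_n=|\pmb{A}_{n+1}-\pmb{A}_n|=\lambda_{n+1}/Q_n$ satisfy $\delta_{n+1}\le\delta_n/100$. So the points $\pmb{A}_n$ have a limit $\pmb{\alpha}$, and
\begin{equation}\label{lim}
|\pmb{\alpha}-\pmb{A}_{n+1}|<\delta_n,\qquad
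\xi(Q_n)\le Q_n|\pmb{\alpha}-\pmb{A}_n|\le2\lambda_{n+1}\le\lambda_n/5 .
\end{equation}
In particular $Q_n\,\xi(Q_n)^d\le Q_n\lambda_n^d$, and this gives the third property in Theorem 2.

\gap
To prove the first property, suppose that $\langle\pmb{k},\pmb{\alpha}\rangle\in\mathbb{Z}$ for some $\pmb{k}\in\mathbb{Z}^d\setminus\{\pmb{0}\}$. Then the numbers $Q_n\langle\pmb{k},\pmb{\alpha}-\pmb{A}_n\rangle$ are integers, and they tend to $0$ by (\ref{lim}). So for all large $n$ they vanish, whence $\pmb{w}_n=Q_{n+1}(\pmb{A}_{n+1}-\pmb{A}_n)\in\pmb{k}^\perp$. This is impossible, because $\pmb{w}_n\notin H_n$ and $H_n=\pmb{k}^\perp$ infinitely often.

\gap
We turn to the second property. If $1\le q<Q_n$ and $\pmb{b}\in\mathbb{Z}^d$, then $\pmb{b}-q\pmb{A}_n$ is a non-zero vector of $\Lambda_n$. By (\ref{lim}) we get $|\pmb{b}-q\pmb{\alpha}|\ge\lambda_n-\lambda_n/5$, and so
\begin{equation}\label{low}
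\xi(q)\ge\frac{\lambda_n}{2\sqrt d}\qquad\text{for}\quad 1\le q<Q_n .
\end{equation}
Given $\nu$, take $n$ with $Q_n<q_{\nu+1}\le Q_{n+1}$. Then $\xi_\nu\le\xi(Q_n)\le2\lambda_{n+1}$. As $q_{\nu+1}<Q_{n+2}$, inequalities (\ref{low}) and (\ref{step}) give
$$
\xi_{\nu+1}\ge\frac{\lambda_{n+2}}{2\sqrt d}\ge\frac{\lambda_{n+1}}{22\sqrt d}\ge\frac{\xi_\nu}{44\sqrt d}.
$$

Finally, at every step we are free to use $-\pmb{w}_n$ in place of $\pmb{w}_n$. The first inequality in (\ref{lim}) shows that $\langle\pmb{\alpha}-\pmb{A}_n,\pmb{w}_n\rangle>0$. Hence two constructions which agree up to $\pmb{A}_n$ and then use opposite vectors have different limits. The choices of signs therefore give a continuum of vectors $\pmb{\alpha}$. $\Box$

\begin{thebibliography}{9}

\bibitem{AM} R. Akhunzhanov, N. Moshchevitin, {\it On badly approximable vectors}, Math. Z. {\bf 301} (2022), 1573--1602; arXiv:2002.00433.

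\bibitem{Ch} Y. Cheung, {\it Hausdorff dimension of the set of singular pairs}, Ann. of Math. (2) {\bf 173} (2011), 127--167.

\bibitem{CC} Y. Cheung, N. Chevallier, {\it L\'evy--Khintchin theorem for best simultaneous Diophantine approximations}, arXiv:1906.11173.

\bibitem{FR} S. Fischler, T. Rivoal, {\it Irrationality exponent and rational approximations with prescribed growth}, Proc. Amer. Math. Soc. {\bf 138} (2010), 799--808; arXiv:0910.4448.

\bibitem{FZ} S. Fischler, W. Zudilin, {\it A refinement of Nesterenko's linear independence criterion with applications to zeta values}, Math. Ann. {\bf 347} (2010), 739--763.

\bibitem{GM} O.\,N. German, N.\,G. Moshchevitin, {\it On transference principle and Nesterenko's linear independence criterion}, arXiv:2103.12113.

\bibitem{La} M. Lavrov, {\it Bounded ratios of best approximations: sharp bounds and spectra of Diophantine exponents}, arXiv:2611.09206.

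\bibitem{MMS} A. Marnat, N. Moshchevitin, J. Schleischitz, {\it Bad approximability, bounded ratios and Diophantine exponents}, arXiv:2505.15964.

\bibitem{Ne} Yu.\,V. Nesterenko, {\it On the linear independence of numbers}, Moscow Univ. Math. Bull. {\bf 40} (1985), no. 1, 69--74.

\end{thebibliography}

\end{document}
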